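\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}

\begin{document}
\title[Generic linear representations]{The minimum distance of LDPC codes from generic linear representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $\K$ of $k$ points of $\PG(n-1,q)$ defines an LDPC code $\D_\K$, whose words are the functions on $\AG(n,q)$ that sum to zero along every line with direction in $\K$. We prove that for fixed $n$ and $k$ and large $q$, almost every $\K$ gives a minimum distance exponential in $k$. For the binary code with $q$ even and $n\nmid k$, the distance is exactly $2^{k-\lfloor (k-1)/n\rfloor}$, and no $\K$ does better. The lower bound also holds in characteristic zero. It follows that X-rays in $k$ generic directions determine every planar set of fewer than $2^{(k-1)/2}$ points. This improves the bound $2^{\Omega(k/\log k)}$ of Matou\v sek, P\v r\'\i v\v etiv\'y and \v Skovro\v n to the correct order $2^{\Theta(k)}$.
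\end{abstract}

\maketitle

\section{Introduction}
Finite geometries are a standard source of the low-density parity-check (LDPC) codes of Gallager \cite{G}. The geometry makes it easy to avoid short cycles in the Tanner graph, and it often allows the dimension to be computed. The minimum distance is usually harder to find. We study it here for the codes of linear representations.

Let $q$ be a power of a prime $p$, let $n\ge2$, and let $\K$ be a set of $k\ge1$ points of $\PG(n-1,q)$. The \emph{linear representation} $T^*_{n-1}(\K)$ has point set $\F_q^n$, and its lines are the affine lines with direction in $\K$. For a field $F$, let $\D_\K$ be the code of all functions $\F_q^n\to F$ that sum to zero on each of these lines. Its parity-check matrix has column weight $k$. We write $d(\D_\K)$ for its minimum distance. A \emph{stopping set} is a nonempty finite set of points that meets no line of the geometry in exactly one point. The support of every nonzero codeword is a stopping set.

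We say that a statement holds for \emph{almost all} $\K$ if the proportion of $k$-subsets of $\PG(n-1,q)$ for which it fails is at most $C/q$, where $C$ depends only on $n$ and $k$. Put
\[
m=k-\Big\lfloor\frac{k-1}{n}\Big\rfloor,\qquad
\mu=\begin{cases} m&\text{if } n\nmid k,\\ m-\frac12&\text{if } n\mid k.\end{cases}
\]
When $n=2$ we have $\mu=(k+1)/2$. Our main result is the following.

\begin{theorem}\label{main}
Let $q$ be even and let $F$ have characteristic $2$. Then $d(\D_\K)\le 2^m$ for every $\K$, and $d(\D_\K)\ge2^\mu$ for almost all $\K$. In particular, if $n\nmid k$, then almost all $\K$ have $d(\D_\K)=2^m$.
\end{theorem}

The growth is exponential in all other characteristics as well.

\begin{theorem}\label{all}
Let $q=p^e$ be any prime power.
\begin{enumerate}
\item For almost all $\K$, every stopping set has at least $2^{k/15}$ points. Hence $d(\D_\K)\ge2^{k/15}$ for every field $F$.
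\item If $p>p_0(n,k)$ and $F$ has characteristic $0$ or $2$, then $d(\D_\K)\ge2^\mu$ for almost all $\K$.
\item If $q>2^k$, then $d(\D_\K)\le2^k$ for every $\K$ and every $F$.
\end{enumerate}
\end{theorem}

\begin{remark}
The constant $C$ given by our proof is doubly exponential in $k$. The theorems therefore concern a fixed column weight and growing $q$.
\end{remark}

Kou, Lin and Fossorier \cite{KLF} and Tang et al.\ \cite{TXK} observed that $d(\D_\K)\ge k+1$. Small weight words in codes of linear representations were studied further in \cite{PSV} and \cite{V}. Sin, Sorci and Xiang \cite{SSX} determined the dimension of $\D_\K$ when $q\ne0$ in $F$, and proved that $d(\D_\K)\ge2k$ when $F$ is ordered. They found words of weight $2k$ for certain sets with $k=3,4$, and asked whether similar words can be constructed for arbitrary $\K$. Theorem~\ref{all} shows that they cannot.

Over the real numbers the same question belongs to discrete tomography. The \emph{X-ray} of a finite set in a given direction records the number of its points on each line with that direction. Let $f(k)$ be the largest integer for which there are $k$ directions in $\R^2$ whose X-rays determine every set of at most $f(k)$ points. The problem of estimating $f(k)$ goes back to R\'enyi \cite{R}; see also \cite{BL}. The closest earlier work is that of Matou\v sek, P\v r\'\i v\v etiv\'y and \v Skovro\v n \cite{MPS}, who proved
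\[
2^{\Omega(k/\log k)}\le f(k)\le O(1.81712^k).
\]
We know of no later improvement of the lower bound. We remove the logarithm.

\begin{theorem}\label{xray}
There are $k$ directions in $\R^n$, which may be taken rational, whose X-rays determine every set of fewer than $2^{\mu-1}$ points. In particular $f(k)\ge2^{(k-1)/2}-1$, and so $f(k)=2^{\Theta(k)}$.
\end{theorem}

Here is an outline of the proof of the lower bound. As in \cite{MPS}, we use linear algebra to pass to algebraically independent directions. The argument of \cite{MPS} then continues in extremal graph theory, while ours remains algebraic. We view a binary codeword as an element of a group algebra and take its initial form for a filtration of Jennings type \cite{J}. This form is an alternating polynomial in $r$ copies of the coordinates of the directions. The ranks of its coefficient matrices bound the weight from below, as in the partial derivative method \cite{NW}. We then identify corresponding variables in the $r$ copies for as long as the polynomial stays nonzero. The parity checks force at least $(n-1)(k-r)$ variables to survive. A rank inequality, Lemma~\ref{rank}, converts this count into an exponential bound. That inequality is related in spirit to the rank concentration of \cite{ASS}.

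Theorem~\ref{main} is proved in \S\ref{proof} and Theorem~\ref{all} in \S\ref{stop}. In \S\ref{app} we prove Theorem~\ref{xray} and return to the question of \cite{SSX}.

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Generic directions}
Let $\Lambda$ be $\Z$ or $\F_p$. Let $u_1,\dots,u_k$ be vectors of length $n$ whose $nk$ entries are independent indeterminates, and let $K$ be the field of fractions of $\Lambda[u]$. A line of $K^n$ with direction $u_a$ will be called an \emph{$a$-line}. Stopping sets in $K^n$ are defined with respect to these lines.

A \emph{pattern} of size $N$ is a list of $k$ partitions of $\{1,\dots,N\}$. Let $v_1,\dots,v_k$ be nonzero vectors in $L^n$, where $L$ is a field. A \emph{realization} of the pattern for these vectors is a list of distinct points $P_1,\dots,P_N\in L^n$ such that $P_i-P_j\in Lv_a$ whenever $i$ and $j$ lie in one block of the $a$-th partition. The lines with direction $v_a$ then meet the realization in unions of blocks. Every finite subset of $L^n$ has a pattern, cut out by the lines in the $k$ directions. If the subset is a stopping set, or is the support of a function with zero line sums, then the same is true of every realization of its pattern.

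\begin{lemma}\label{lift}
There is a nonzero $g_\Lambda\in\Lambda[u]$, of degree bounded in terms of $n$ and $k$, with the following property. Suppose that the field $L$ is a $\Lambda$-algebra and that $g_\Lambda(v_1,\dots,v_k)\ne0$ in $L$. Then every pattern of size at most $2^k$ that has a realization for $v_1,\dots,v_k$ also has a realization in $K^n$ for $u_1,\dots,u_k$.
\end{lemma}
\begin{proof}
For each pattern, the conditions $(P_i-P_j)\wedge u_a=0$ form a linear system in the coordinates of the points. Choose a nonzero minor of maximal size in its matrix, the empty minor being $1$. Let $g_\Lambda$ be the product of these minors over all patterns of size at most $2^k$.

If $g_\Lambda(v)\ne0$, the substitution $u\mapsto v$ preserves the rank of each system. Cramer's rule then gives a basis of solutions with entries in $\Lambda[u]$ which specializes to a basis of solutions over $L$. If there is a realization over $L$, then for each $i\neq j$ some member of this basis has $P_i\ne P_j$. As $K$ is infinite, some $K$-linear combination of the basis has all its points distinct.
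\end{proof}

A nonzero polynomial of degree $D$ over $\F_q$ vanishes at a proportion at most $D/q$ of its arguments. So if $g_\Lambda$ is nonzero modulo $p$, almost all $\K$ are represented by vectors with $g_\Lambda(v)\ne0$. The lower bound in Theorem~\ref{main} will thus follow from the next result.

\begin{theorem}\label{generic}
Let $\Lambda=\Z$ or $\F_2$. If a nonempty finite set $S\subseteq K^n$ meets every $a$-line in an even number of points, for $1\le a\le k$, then $|S|\ge2^\mu$.
\end{theorem}

\subsection{A rank inequality}
Let $B$ be a field, $I$ a finite set and $[r]=\{1,\dots,r\}$, with $r\ge1$. We consider polynomials $\Psi$ over $B$ in indeterminates $w_{j,v}$, for $j\in[r]$ and $v\in I$. We call the elements of $I$ \emph{variables}, and we call $(w_{j,v})_{v\in I}$ the $j$-th \emph{copy}.

For $J\subseteq[r]$, arrange the coefficients of $\Psi$ in a matrix, with rows indexed by the monomials in the copies belonging to $J$ and columns by the monomials in the other copies. Let $\rk_J\Psi$ be its rank. This is the least number of terms in an expression $\Psi=\sum f_\nu g_\nu$ where the $f_\nu$ involve only the copies in $J$ and the $g_\nu$ only the others.

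To \emph{merge} a variable $v$ is to replace $w_{1,v},\dots,w_{r,v}$ by a single indeterminate, which is then adjoined to $B$. Merging does not increase $\rk_J$, and neither do substitutions made within each copy separately. We call $\Psi$ \emph{critical} if it is nonzero but merging any one variable makes it zero. Every nonzero polynomial can be made critical by merging variables one at a time.

Let $\Pi$ be a partition of $[r]$ into $|\Pi|$ classes, and let $G_\Pi$ be the group of permutations preserving each class. We call $\Psi$ \emph{$\Pi$-alternating} if, for any two copies in the same class, interchanging them turns $\Psi$ into $-\Psi$, and no monomial of $\Psi$ has the same exponent vector in both. If there is just one class we say \emph{alternating}. For $\Psi\neq0$ put
\[
\rho(\Psi,\Pi)=2^{-r}\sum_{J\subseteq[r]}\log_2\frac{\rk_J\Psi}{|G_\Pi J|},
\]
where $G_\Pi J$ is the orbit of the subset $J$.

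\begin{lemma}\label{rank}
If $\Psi$ is critical and $\Pi$-alternating, then
\[
\rho(\Psi,\Pi)\ge\max\Big\{0,\ \tfrac12\big(|I|+|\Pi|-r\big)\Big\}.
\]
\end{lemma}
\begin{proof}
We use induction on $|I|$. If $I$ is empty, then $\Psi$ is a nonzero constant, every class is a singleton, and $\rho=0$. Otherwise choose $v\in I$ and write
\[
\Psi=\sum_{\gamma\in\Gamma}w_{1,v}^{\gamma_1}\cdots w_{r,v}^{\gamma_r}\,\Psi_\gamma ,
\]
where the $\Psi_\gamma$ are nonzero and do not involve $v$. Each $\Psi_\gamma$ is critical for $I\setminus\{v\}$. It is $\Pi_\gamma$-alternating, where $\Pi_\gamma$ is obtained by splitting the classes of $\Pi$ according to the value of $\gamma_j$.

The matrix defining $\rk_J\Psi$ is made of blocks. The block in position $(\gamma|_J,\gamma|_{[r]\setminus J})$ is the matrix of $\Psi_\gamma$ if $\gamma\in\Gamma$, and is zero otherwise. Suppose that $\gamma^1,\dots,\gamma^s$ all maximize on $\Gamma$ a real function of the form $f(\gamma)=\sum_jf_j(\gamma_j)$, and that their partial sums $\sum_{j\in J}f_j(\gamma^\nu_j)$ are distinct. Order them by these partial sums. By maximality the corresponding $s\times s$ array of blocks is triangular, so
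\begin{equation}\label{tri}
\rk_J\Psi\ge\sum_{\nu=1}^s\rk_J\Psi_{\gamma^\nu}.
\end{equation}

For $C\in\Pi$ and integers $e\geq0$, choose real numbers $\omega(C,e)$ of absolute value less than $1/(2r)$ which, together with $1$, are linearly independent over $\Q$. Let $C_j$ be the class of $j$, and let $\gamma^+$ and $\gamma^-$ maximize on $\Gamma$ the functions
\[
f^{\pm}(\gamma)=\sum_j\big(\gamma_j\pm\omega(C_j,\gamma_j)\big).
\]
Both lie in the set $\Gamma_0$ of elements of $\Gamma$ for which $\sum_j\gamma_j$ is greatest.

Let $\gamma$ be either $\gamma^+$ or $\gamma^-$. For $\sigma\in G_\Pi$, the vector $\gamma\circ\sigma$ maximizes the same function, and $\rk_J\Psi_{\gamma\circ\sigma}=\rk_{\sigma J}\Psi_\gamma$. By linear independence, its partial sum over $J$ determines the size of the intersection of $\sigma J$ with each class of $\Pi_\gamma$. So it determines the $G_{\Pi_\gamma}$-orbit of $\sigma J$. Applying \eqref{tri} with one $\sigma$ for each such orbit gives
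\[
\rk_J\Psi\ge\sum_{J'\in G_\Pi J}\frac{\rk_{J'}\Psi_\gamma}{|G_{\Pi_\gamma}J'|}.
\]
Divide by $|G_\Pi J|$, use the concavity of the logarithm and average over $J$. The result is
\[
\rho(\Psi,\Pi)\ge\rho(\Psi_\gamma,\Pi_\gamma).
\]
By induction $\rho(\Psi,\Pi)\ge0$. If $\Pi_\gamma\ne\Pi$ for one of the two choices of $\gamma$, then $|\Pi_\gamma|\ge|\Pi|+1$, and induction gives the other bound too.

We may therefore assume that $\gamma^+$ and $\gamma^-$ are both constant on every class of $\Pi$. Suppose they are equal. Then $\sum_j\omega(C_j,\gamma_j)$ is constant on $\Gamma_0$, and linear independence forces $\Gamma_0=\{\gamma^+\}$. Merging $v$ would then leave a polynomial with leading coefficient $\Psi_{\gamma^+}\ne0$, although $\Psi$ is critical. Hence $\gamma^+\ne\gamma^-$.

It follows that $\sum_{j\in J}\gamma^+_j\ne\sum_{j\in J}\gamma^-_j$ for at least half of all subsets $J$. For these, \eqref{tri} with $f(\gamma)=\sum_j\gamma_j$ gives
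\[
\rk_J\Psi\ge\rk_J\Psi_{\gamma^+}+\rk_J\Psi_{\gamma^-}\ge2\big(\rk_J\Psi_{\gamma^+}\cdot\rk_J\Psi_{\gamma^-}\big)^{1/2}.
\]
For the remaining $J$, the rank is still at least the geometric mean. By induction,
\[
\rho(\Psi,\Pi)\ge\tfrac12+\tfrac12\big(\rho(\Psi_{\gamma^+},\Pi)+\rho(\Psi_{\gamma^-},\Pi)\big)\ge\tfrac12\big(|I|+|\Pi|-r\big).\qedhere
\]
\end{proof}

For an alternating $\Psi$, the rank $\rk_J\Psi$ depends only on $s=|J|$, and we denote it by $\rk_s\Psi$.

\begin{corollary}\label{cor}
Let $\Psi$ be critical.
\begin{enumerate}
\item For some $J$ we have $\rk_J\Psi\ge2^{|I|/2}$.
\item If $\Psi$ is alternating, then $\sum_{s=0}^r\rk_s\Psi\ge\max\{2^r,2^{(r+|I|+1)/2}\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take $\Pi$ to be the partition into singletons. For (2), take $\Pi$ with one class. The sum equals $\sum_J\rk_J\Psi/\binom r{|J|}$, which is at least $2^{r+\rho(\Psi,\Pi)}$ by the inequality of arithmetic and geometric means.
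\end{proof}

\subsection{The initial form of a codeword}
Let $S$ be as in Theorem~\ref{generic}. Introduce further indeterminates $\theta$ and $\xi=(\xi_1,\dots,\xi_n)$, and write $\langle\ ,\ \rangle$ for the standard scalar product.

\begin{lemma}\label{form}
For some $r\ge1$ there is a nonzero alternating polynomial $\Phi$ over $\F_2$, in $r$ copies of $(\xi,u,\theta)$, such that
\begin{enumerate}
\item $\Phi$ is a linear form in each copy of $\xi$;
\item for each $a$, $\Phi$ vanishes whenever $\langle\xi,u_a\rangle=0$ holds in all $r$ copies;
\item $\sum_{s=0}^r\rk_s\Phi\le|S|$.
\end{enumerate}
\end{lemma}
\begin{proof}
After scaling, $S$ lies in the $\Lambda$-module $Z$ of all vectors in $\Lambda[u]^n$ whose entries have degree at most some fixed bound. The submodule $E_a=Z\cap Ku_a$ is a direct summand of $Z$. It is contained in $\Lambda[u]u_a$, because the entries of $u_a$ are coprime. Let $G=Z/2^\ell Z$, where $\ell=1$ if $\Lambda=\F_2$, and otherwise $\ell$ is so large that $S$ embeds in $G$. Put
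\[
c=\sum_{P\in S}[P]\in\F_2G.
\]
Each coset of $E_a$ contains an even number of points of $S$. So $c$ maps to zero in the group algebra of the quotient of $G$ by the image of $E_a$.

Filter $\F_2G$ by letting $\mathfrak a_w$ be the span of the products $\prod_\nu([2^{i_\nu}g_\nu]-1)$ with $g_\nu\in G$ and $\sum_\nu3^{i_\nu}\ge w$. The augmentation ideal is nilpotent, so $\mathfrak a_w=0$ for large $w$. Let
\[
\widetilde G=\bigoplus_{i<\ell}(G/2G)\theta^i\subseteq\F_2[u,\theta]^n.
\]
Send $\bar g\theta^i$ to the class of $[2^ig]-1$ in $\mathfrak a_{3^i}/\mathfrak a_{3^i+1}$. The identities
\begin{gather*}
[h+h']-1=([h]-1)+([h']-1)+([h]-1)([h']-1),\\
([h]-1)^2=[2h]-1
\end{gather*}
show that this is well defined and additive. Since $3^{i+1}>2\cdot3^i$, the image also has square zero in the associated graded algebra. We obtain a surjection from the exterior algebra $\bigwedge\widetilde G$ onto that graded algebra. Both have dimension $|G|$, so it is an isomorphism.

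Let $c_0\in\bigwedge\widetilde G$ be the initial form of $c$, and let $\Phi\in\bigwedge^r\widetilde G$ be the nonzero component of $c_0$ of least exterior degree. The isomorphism just constructed is natural for homomorphisms of free $\Z/2^\ell$-modules. Apply this to the quotient by $E_a$. We find that $c_0$, and hence $\Phi$, lies in the ideal generated by the subspace $\sum_i(E_a/2E_a)\theta^i$, which is contained in $\F_2[u,\theta]u_a$. In particular $r\ge1$.

The coproduct $\Delta[g]=[g]\otimes[g]$ respects the filtration. It induces the usual coproduct on $\bigwedge\widetilde G$, given by $z\mapsto z\otimes1+1\otimes z$ for $z\in\widetilde G$. The tensor $\Delta c$ has rank $|S|$. Now if the rows and columns of a matrix are given weights, then keeping only the nonzero entries of least total weight does not increase the rank, since they form the diagonal blocks of a block triangular matrix. Use this first for a basis adapted to the filtration and then for the exterior degree. It gives
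\[
\operatorname{rank}\Delta\Phi\le\operatorname{rank}\Delta c_0\le|S|.
\]

Finally, regard $\Phi$ as a polynomial through the injective linear map
\[
z_1\wedge\dots\wedge z_r\longmapsto\det\Big(\big\langle\xi^{(j)},z_i(u^{(j)},\theta^{(j)})\big\rangle\Big)_{i,j\in[r]},
\]
where the superscript indicates the copy. The polynomial is alternating and satisfies (1). It satisfies (2) by the ideal membership above. By Laplace expansion, $\rk_s\Phi$ is the rank of the component of $\Delta\Phi$ in $\bigwedge^s\widetilde G\otimes\bigwedge^{r-s}\widetilde G$. These ranks add up to $\operatorname{rank}\Delta\Phi$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
Take $\Phi$ from Lemma~\ref{form}. We change variables so that a single vector $\eta=(\eta_0,\dots,\eta_{n-1})^T$ can serve for all the copies of $\xi$. The new variables are $\theta$, the entries of an $n\times n$ matrix $A$, and $\lambda_a$, $t_{a,i}$ for $1\le a\le k$ and $1\le i<n$. In each copy, substitute
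\[
\xi=A\eta,\qquad u_a=\lambda_a\adj(A)^T(1,t_{a,1},\dots,t_{a,n-1})^T,
\]
using the same $\eta$ throughout. Call the result $\Psi_\eta$. Under this substitution,
\begin{equation}\label{pair}
\langle\xi,u_a\rangle=\lambda_a\det A\,\Big(\eta_0+\sum_{i\ge1}\eta_it_{a,i}\Big).
\end{equation}
Let $e_0,\dots,e_{n-1}$ be the unit vectors. For $\eta=e_0$, the substitution reaches every point $(\xi,u)$ over $\overline\F_2$ at which all the $\langle\xi,u_a\rangle$ are nonzero: take any invertible $A$ with first column $\xi$, and solve for $\lambda_a$ and $t_{a,i}$. Hence $\Psi_{e_0}\ne0$.

Merge variables of $\Psi_{e_0}$ until it is critical, and let $I$ be the set of those that remain. Let $\Psi'_\eta$ be the result of merging the same variables in $\Psi_\eta$. The polynomial $\Psi'_{e_0}$ is a linear combination of determinants, so it is alternating. Its ranks are at most those of $\Phi$. Corollary~\ref{cor}(2) therefore gives
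\begin{equation}\label{size}
\log_2|S|\ge\max\big\{r,\ \tfrac12(r+|I|+1)\big\}.
\end{equation}

Fix $i\ge1$. By Lemma~\ref{form}(1), $\Psi'_{Te_0-e_i}$ is a polynomial in $T$ of degree $r$, with leading coefficient $\Psi'_{e_0}\ne0$. If the variable $t_{a,i}$ has been merged, then $T=t_{a,i}$ is a root, by \eqref{pair} and Lemma~\ref{form}(2). These roots are distinct, so at least $k-r$ of $t_{1,i},\dots,t_{k,i}$ lie in $I$. Summing over $i$,
\[
|I|\ge(n-1)(k-r).
\]

If $r\ge m$, we are done by \eqref{size}. Suppose that $r\le m-1$. Write $k=n\kappa+b$ with $1\le b\le n$, so that $m=(n-1)\kappa+b$ and $k-m=\kappa$. The expression $r+(n-1)(k-r)$ is nonincreasing in $r$, so
\[
r+|I|+1\ge m+(n-1)(\kappa+1)=2m+(n-1-b).
\]
This is at least $2\mu$, and \eqref{size} completes the proof.
\end{proof}

\subsection{Completion of the proof}
Let $q$ be even and let $F$ have characteristic $2$. Expanding the values of a nonzero codeword in an $\F_2$-basis of $F$ yields a nonzero binary codeword of no greater weight. Its support meets every line of the geometry evenly. As $\mu\le k$, Lemma~\ref{lift} and Theorem~\ref{generic} with $\Lambda=\F_2$ show that its weight is at least $2^\mu$ for almost all $\K$.

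For the upper bound, let $\K$ be arbitrary, with representative vectors $v_1,\dots,v_k$. Choose $\kappa=\lfloor(k-1)/n\rfloor$ disjoint groups of $n$ vectors from $v_2,\dots,v_k$. Each group, together with $v_1$, satisfies a nontrivial linear relation, and this relation involves a member of the group. Scale the relation so that $v_1$ has coefficient $0$ or $1$. Then scale the vectors in the group so that every coefficient is $0$ or $1$. The additive group generated by $v_1,\dots,v_k$ now has order at most $2^{k-\kappa}=2^m$. It is invariant under translation by each $v_a$, so it meets every line of the geometry evenly. Its characteristic function is the required codeword. This proves Theorem~\ref{main}.

\section{The stopping sets of $T^*_{n-1}(\K)$}\label{stop}

A stopping set need not carry a codeword, so it has no initial form. We replace the codeword by a linear functional that depends polynomially on the slope.

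\begin{theorem}\label{stopping}
Let $B$ be any field and let $t_1,\dots,t_k$ be indeterminates. Every stopping set $S\subseteq B(t)^2$ for the directions $(1,t_1),\dots,(1,t_k)$ has at least $2^{k/15}$ points.
\end{theorem}
\begin{proof}
Put $N=|S|$. After scaling, each $P\in S$ has coordinates $x_P,y_P\in B[t]$. Each coefficient of $x_P$ or $y_P$ defines a function $S\to B$. Let $M_1$ be the $B$-span of these functions and the constant function $1$. Let $M_r$ be the span of the products of $r$ elements of $M_1$, and let $h_r=\dim M_r$. Since $h_0=1$ and $h_r\le N$, there is an integer $r$ with
\[
0\le r\le\log_{3/2}N\qquad\text{and}\qquad h_{r+1}\le\tfrac32h_r.
\]

Let $M$ be the $B(t)$-span of $M_r$. Let $U_a\subseteq M$ consist of the functions that are constant on each line with direction $(1,t_a)$. Any such line that meets $S$ contains two points of $S$ with different values of $x$. So $(f,g)\mapsto f+xg$ is injective on $U_a\times U_a$. Its image lies in the $B(t)$-span of $M_{r+1}$, whence $\dim U_a\le\frac34h_r$.

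Let $e=\lfloor3k/4\rfloor$. Then $(e+1)h_r>\sum_a\dim U_a$. Hence there is a nonzero polynomial $\phi(T)$ of degree at most $e$, with coefficients in the dual space of $M$, such that $\phi(t_a)$ annihilates $U_a$ for every $a$. After clearing denominators we can write
\[
\phi(T)(f)=\sum_{P\in S}\phi_P(t,T)f(P),
\]
with $\phi_P\in B[t,T]$ of degree at most $e$ in $T$.

Take $r+1$ copies, numbered $0,\dots,r$, of the variables $(t,T,\sigma)$, and define
\[
\Phi=\sum_{P\in S}\phi_P(t^{(0)},T_0)\prod_{j=1}^r\big(\sigma_j+y_P(t^{(j)})-T_jx_P(t^{(j)})\big).
\]
Clearly $\rk_J\Phi\le N$ for all $J$. The coefficients of the product, as functions of $P$, span $M_r$, and so $\Phi\ne0$. If we put $T_j=t^{(j)}_a$ for all $j$, these coefficients lie in $U_a$, and so $\Phi$ becomes zero.

Now substitute $t_a^{(j)}=\tau_a^{(j)}+s_j$ and $T_j=T+s_j$, with a common $T$. The result is a nonzero polynomial over $B(T)$ in $r+1$ copies of $(\tau,s,\sigma)$. It is also a polynomial in $T$, of degree at most $r+e$. Merge variables until it is critical, and let $I$ be the set of those that remain. Every merged $\tau_a$ is a root in $T$. Therefore $|I|\ge k-r-e\ge k/4-r$. On the other hand, Corollary~\ref{cor}(1) gives $|I|\le2\log_2N$. Thus
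\[
k/4\le\log_{3/2}N+2\log_2N\le3.71\log_2N,
\]
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
(1) Take $\Lambda=\F_p$. By Lemma~\ref{lift} it suffices to bound the size of a stopping set in $K^n$. Its projection onto the first two coordinates is a stopping set for the slopes $t_a=u_{a,2}/u_{a,1}$. We have $K=B(t_1,\dots,t_k)$, where $B$ is generated by the $u_{a,i}$ with $i\ne2$. So Theorem~\ref{stopping} applies.

(2) If $F$ has characteristic $0$, expand a nonzero codeword in a $\Q$-basis of $F$. Scale a nonzero component so that its values are coprime integers, and reduce modulo $2$. In either characteristic we thus obtain a nonzero binary codeword of no greater weight. Choose $p_0$ so that $g_\Z$ is nonzero modulo every prime $p>p_0$, and apply Lemma~\ref{lift} and Theorem~\ref{generic} with $\Lambda=\Z$.

(3) Since $q>2^k$, we can scale the representatives $v_1,\dots,v_k$ one after another so that no nonempty subset of them has sum zero. Then $\prod_a(1-[v_a])$, in the group algebra of $\F_q^n$ over $F$, is a codeword of weight at most $2^k$ which takes the value $1$ at the origin.
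\end{proof}

\section{Applications}\label{app}

\subsection{Discrete X-rays}
\begin{proof}[Proof of Theorem~\ref{xray}]
Choose $v_1,\dots,v_k\in\Z^n$ in distinct directions with $g_\Z(v)\ne0$. Suppose that distinct finite sets $X,Y\subseteq\R^n$ have the same X-rays in these directions. Then $|X|=|Y|$, and their symmetric difference meets every line in the $k$ directions evenly. By Lemma~\ref{lift} and Theorem~\ref{generic}, it has at least $2^\mu$ points. Hence $|X|\ge2^{\mu-1}$. The upper bound $f(k)\le2^{O(k)}$ is contained in \cite{MPS}.
\end{proof}

\begin{remark}
The proof applies whenever $g_\Z(v)\neq0$, and so to all $k$-tuples of real directions outside a set of measure zero. By the reduction in the proof of Theorem~\ref{all}(2), these X-rays also distinguish any two real-weighted sets that each have fewer than $2^{\mu-1}$ points.
\end{remark}

\subsection{Words of weight $2|\K|$}
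Since $2^{(k+1)/2}>2k$ for $k\ge7$, and $\mu\ge(k+1)/2$ for every $n\geq2$, Theorem~\ref{all}(2) answers the question of \cite{SSX} in the negative.

\begin{corollary}
Let $F$ be an ordered field, let $k\ge7$ and let $p>p_0(n,k)$. Then, for almost all $\K$, the code $\D_\K$ has no word of weight $2|\K|$.
\end{corollary}

Finally, we have not found the exact base of the exponential in characteristic zero. For $k=2r$ directions in $\R^2$, choose a vector $w$ in a further direction and scale the representatives so that $v_{2i}=v_{2i-1}+w$ for each $i$. Then $\prod_a(1-[v_a])$ is a nonzero integer function with zero line sums. It is supported on the points $\sum_ie_iv_{2i-1}+jw$ with $0\le e_i\le2$ and $0\le j\le r$, so it has weight at most $3^r(r+1)$. For generic directions in the real plane, the minimum weight therefore lies between $2^{k/2}$ and $3^{k/2+o(k)}$. This word takes values other than $0$ and $\pm1$, so it does not improve the upper bound on $f(k)$.

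\begin{thebibliography}{99}

\bibitem{ASS} M. Agrawal, C. Saha, N. Saxena, \emph{Quasi-polynomial hitting-set for set-depth-$\Delta$ formulas}, Proc. 45th ACM Symposium on Theory of Computing (2013), 321--330.

\bibitem{BL} G. Bianchi, M. Longinetti, \emph{Reconstructing plane sets from projections}, Discrete Comput. Geom. \textbf{5} (1990), 223--242.

\bibitem{G} R. G. Gallager, \emph{Low-density parity-check codes}, IRE Trans. Inform. Theory \textbf{8} (1962), 21--28.

\bibitem{J} S. A. Jennings, \emph{The structure of the group ring of a $p$-group over a modular field}, Trans. Amer. Math. Soc. \textbf{50} (1941), 175--185.

\bibitem{KLF} Y. Kou, S. Lin, M. P. C. Fossorier, \emph{Low-density parity-check codes based on finite geometries: a rediscovery and new results}, IEEE Trans. Inform. Theory \textbf{47} (2001), 2711--2736.

\bibitem{MPS} J. Matou\v sek, A. P\v r\'\i v\v etiv\'y, P. \v Skovro\v n, \emph{How many points can be reconstructed from $k$ projections?}, SIAM J. Discrete Math. \textbf{22} (2008), 1605--1623.

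\bibitem{NW} N. Nisan, A. Wigderson, \emph{Lower bounds on arithmetic circuits via partial derivatives}, Comput. Complexity \textbf{6} (1996/97), 217--234.

\bibitem{PSV} V. Pepe, L. Storme, G. Van de Voorde, \emph{Small weight codewords in the LDPC codes arising from linear representations of geometries}, J. Combin. Des. \textbf{17} (2009), 1--24.

\bibitem{R} A. R\'enyi, \emph{On projections of probability distributions}, Acta Math. Acad. Sci. Hungar. \textbf{3} (1952), 131--142.

\bibitem{SSX} P. Sin, J. Sorci, Q. Xiang, \emph{Linear representations of finite geometries and associated LDPC codes}, J. Combin. Theory Ser. A \textbf{173} (2020), 105238.

\bibitem{TXK} H. Tang, J. Xu, Y. Kou, S. Lin, K. Abdel-Ghaffar, \emph{On algebraic construction of Gallager and circulant low-density parity-check codes}, IEEE Trans. Inform. Theory \textbf{50} (2004), 1269--1279.

\bibitem{V} P. Vandendriessche, \emph{LDPC codes associated with linear representations of geometries}, Adv. Math. Commun. \textbf{4} (2010), 405--417.

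\end{thebibliography}
\end{document}
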